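\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The planar $x$-$y$ Symmetry via Lagrange Inversion]{On the $x$-$y$ Symmetry of Planar Correlators in Topological Recursion via Lagrange Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interchanging $x$ and $y$ in the initial data of Topological Recursion changes its correlators. For genus $g=0$, Hock expressed the new correlators, and all intermediate ones, as sums over trees, assuming commuting loop insertion operators. We show that his theorem says that two generating functions are inverse to each other. Its proof then consists of applying Lagrange's formula once and cutting a tree at one vertex. The same observation gives a short proof of the relation between the two recursions without the assumption. That statement is due to Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin, whose proof for all genera uses vertex operators.
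\end{abstract}

\maketitle

\section{Introduction}

Topological Recursion (TR) \cite{CEO,EO} assigns a family of differential forms, the correlators, to a Riemann surface with two functions $x$ and $y$. The two functions enter in very different ways, and it is natural to ask what happens when they are interchanged. The answer relates the two colours of the 2-matrix model, and it relates moments to higher order free cumulants \cite{BCGLS}. This article gives a short derivation of the answer for the planar correlators, those of genus $g=0$. We omit the genus from the notation.

A \textit{spectral curve} $(\Sigma,x,y,B)$ consists of the following data:
\begin{itemize}
\item A compact Riemann surface $\Sigma$ with a choice of $\mathcal{A}$-cycles.
\item Non-constant meromorphic functions $x,y$ such that $dx$ and $dy$ have only simple zeros, $y$ is a local coordinate at each zero $\alpha$ of $dx$, and $x$ is a local coordinate at each zero $\beta$ of $dy$.
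\item The symmetric bidifferential $B$ with vanishing $\mathcal{A}$-periods whose only singularity is $\frac{dz_1dz_2}{(z_1-z_2)^2}$ on the diagonal.
\end{itemize}
The reader may take $\Sigma=\mathbb{P}^1$, as in \cite{Hock}, and ignore all periods. Let $\sigma\neq\mathrm{id}$ be the involution near $\alpha$ that preserves $x$. The planar correlators are $\omega_{1,0}=y\,dx$, $\omega_{2,0}=B$ and, for $|A|\geq2$,
\begin{equation}\label{eq:tr}
\omega_{|A|+1,0}(z,z_A)=\sum_\alpha\Res_{q\to\alpha}K(z,q)
\sum_{\substack{A_1\uplus A_2=A\\ A_1,A_2\neq\emptyset}}
\omega_{|A_1|+1,0}(q,z_{A_1})\,\omega_{|A_2|+1,0}(\sigma(q),z_{A_2}),
\end{equation}
where
\[
K(z,q)=\frac{\frac12\int_{\sigma(q)}^qB(z,\cdot)}{\big(y(q)-y(\sigma(q))\big)\,dx(q)} .
\]
They are symmetric in their arguments \cite{EO}. The same recursion for $(\Sigma,y,x,B)$ defines forms $\omega_{0,m}$. We put
\[
W_{n,0}=\frac{\omega_{n,0}}{dx_1\cdots dx_n},\qquad W_{0,m}=\frac{\omega_{0,m}}{dy_1\cdots dy_m},
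\]
and regard these locally as functions of $x_i=x(z_i)$ and of $y_j=y(z_j)$, respectively. In particular $Y:=W_{1,0}$ and $X:=W_{0,1}$ are mutually inverse functions.

Hock \cite{Hock} joined the two families by intermediate correlators $W_{n,m}$, which he defined with loop insertion operators. His main theorem is the following.

\begin{theorem}[\cite{Hock}]\label{thm:main}
Under Assumption \ref{ass}, for all $n,m\geq0$ with $n+m\geq2$,
\begin{align}\label{eq:main}
&W_{n,m}(x_1,\dots,x_n|y_1,\dots,y_m)\\ \nonumber
&=\sum_{T\in\mathcal{G}_{n,m}}\prod_{j=1}^m\Big(-\frac{d}{dy_j}\Big)^{r_j(T)-1}
\bigg(\prod_{j=1}^m\big(-X'(y_j)\big)\prod_{(I,J)\in\mathcal{I}(T)}W_{|I|+|J|,0}\big(x_I,X(y_J)\big)\bigg),
\end{align}
with $\mathcal{G}_{n,m}$, $r_j(T)$ and $\mathcal{I}(T)$ as in Definition \ref{def:tree}.
\end{theorem}

The original proof follows the action of one further loop insertion on each tree. We never let an insertion act on a tree. Instead we apply all insertions, of both kinds, to the identity $X\circ Y=\mathrm{id}$. This gives two generating functions which are again mutually inverse. Lagrange's formula expresses the coefficients of one by those of the other, as a sum over set partitions. The same sum appears when a tree is cut at a vertex, and the theorem follows. Sections \ref{sec:loop} and \ref{sec:rel} contain the complete proof.

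For $n=0$, both sides of \eqref{eq:main} are defined by TR alone. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin showed that the assumption can then be dropped, as part of their proof of a conjecture of \cite{BCGLS} for all genera.

\begin{theorem}[\cite{ABDKS}]\label{thm:free}
For $n=0$ and $m\geq2$, the relation \eqref{eq:main} holds on every spectral curve, without Assumption \ref{ass}.
\end{theorem}

In Section \ref{sec:free}, which is not needed for Theorem \ref{thm:main}, we derive this result from the same pair of inverse functions. Section \ref{sec:other} compares the proofs and says which ideas come from earlier work.

\section{Loop Insertion Operator and Inverse Functions}\label{sec:loop}

\subsection{Intermediate Correlators}
We recall the setting of \cite[Sec.~3]{Hock}.

\begin{assumption}\label{ass}
There are commuting linear operators $D_x$ and $\tilde D_y$ with
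\[
D_xW_{n,0}=W_{n+1,0}(\,\cdot\,,x),\qquad \tilde D_yW_{0,m}=W_{0,m+1}(\,\cdot\,,y).
\]
Each such operator $\delta$ treats the variables $x_i,y_j$ as constants, so it annihilates them and commutes with differentiation in them. It obeys the Leibniz rule and the chain rule
\begin{equation}\label{eq:chain}
\delta(f\circ g)=(\delta f)\circ g+(f'\circ g)\,\delta g .
\end{equation}
The intermediate correlators are given by either of the expressions
\begin{equation}\label{eq:Wnm}
W_{n,m}=D_{x_2}\cdots D_{x_n}\tilde D_{y_1}\cdots\tilde D_{y_m}Y(x_1)
=D_{x_1}\cdots D_{x_n}\tilde D_{y_2}\cdots\tilde D_{y_m}X(y_1).
\end{equation}
As in \cite{Hock}, their agreement for $n,m\geq1$ is part of the setting.
\end{assumption}

It pays to treat both kinds of variables alike. A \textit{label set} is a finite set $S$ in which each element $a$ has type $\Box$, with variable $x_a$, or type $\circ$, with variable $y_a$. Let $W_S$ be the correlator with these variables. We write $\Box S$ and $\circ S$ for $S$ with one new label, and display only the new variable. Let $\delta_a$ be $D_{x_a}$ or $\tilde D_{y_a}$ according to the type of $a$, and let $\delta_S=\prod_{a\in S}\delta_a$. Then \eqref{eq:Wnm} reads
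\begin{equation}\label{eq:WS}
W_{\Box S}(x)=\delta_SY(x),\qquad W_{\circ S}(y)=\delta_SX(y).
\end{equation}

\subsection{Lagrange Inversion}
Attach to the labels commuting parameters $\eps_a$ with $\eps_a^2=0$, and put $\eps^A=\prod_{a\in A}\eps_a$. A function $\sum_{A\subseteq S}\eps^Af_A$ is called holomorphic or meromorphic if all $f_A$ are. It is nilpotent if $f_\emptyset=0$. For nilpotent $U$, the expression $f(v+U)$ means its Taylor series in $U$, which is a finite sum. The substitution $v\mapsto v+U(v)$ is invertible, because $v=y-U(v)$ is solved by finitely many iterations. For meromorphic $f$ and $U$ it also \textit{preserves residues}, because
\begin{equation}\label{eq:res}
f(v+U)\,d(v+U)=f(v)\,dv+d\sum_{k\geq1}f^{(k-1)}(v)\frac{U^k}{k!}.
\end{equation}

The next lemma is Lagrange's classical formula. The notation $\pi\vdash S$ means that $\pi$ is an unordered partition of $S$ into $|\pi|$ non-empty blocks.

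\begin{lemma}\label{lem:lagrange}
Let $F_S$, $|S|\geq2$, be a family of holomorphic germs. The functions
\begin{equation}\label{eq:gen}
\bY_S(x)=Y(x)+\sum_{\emptyset\neq A\subseteq S}\eps^AF_{\Box A}(x),\qquad
\bX_S(y)=X(y)+\sum_{\emptyset\neq A\subseteq S}\eps^AF_{\circ A}(y)
\end{equation}
are mutually inverse for all $S$ if and only if, for all $S\neq\emptyset$,
\begin{equation}\label{eq:inv}
F_{\circ S}(y)=\sum_{\pi\vdash S}\Big(-\frac{d}{dy}\Big)^{|\pi|-1}\bigg(-X'(y)\prod_{P\in\pi}F_{\Box P}\big(X(y)\big)\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Write $\bY_S(X(v))=v+U(v)$. The inverse $G$ of $\bY_S$ satisfies $G(v+U(v))=X(v)$. By \eqref{eq:res} and integration by parts,
\begin{align*}
G(y)&=\Res_{v\to y}\frac{G(v)\,dv}{v-y}=\Res_{v\to y}\frac{X(v)\,d(v+U)}{v-y+U}
=X(y)-\Res_{v\to y}X'(v)\log\Big(1+\frac{U}{v-y}\Big)dv\\
&=X(y)+\sum_{k\geq1}\Big(-\frac{d}{dy}\Big)^{k-1}\Big(-X'(y)\frac{U(y)^k}{k!}\Big).
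\end{align*}
The coefficient of $\eps^A$ in $U(y)^k/k!$ is the sum of $\prod_{P\in\pi}F_{\Box P}(X(y))$ over all $\pi\vdash A$ with $k$ blocks. So $G=\bX_S$ says exactly that \eqref{eq:inv} holds for every non-empty subset of $S$.
\end{proof}

\section{Functional Relation}\label{sec:rel}

\subsection{Trees}
The trees are those of \cite{Hock}.

\begin{definition}\label{def:tree}
For a label set $S$ with $|S|\geq2$, let $\mathcal{G}_S$ be the set of trees with white and black vertices such that
\begin{itemize}
\item the white vertices are the elements of $S$, and the black ones are unlabelled,
\item every edge joins a white vertex to a black vertex,
\item the $\Box$-vertices are leaves, and the black vertices have valence at least two.
\end{itemize}
Let $r_j(T)$ be the valence of the $\circ$-vertex $j$. A black vertex is recorded by the pair $(I,J)$ of its sets of $\Box$-neighbours and $\circ$-neighbours, and $\mathcal{I}(T)$ is the set of these pairs. We write $\mathcal{G}_{n,m}$ for $\mathcal{G}_S$ if $S$ has $n$ labels of type $\Box$ and $m$ of type $\circ$. The \textit{weight} $\phi(T)$ is the summand in \eqref{eq:main}, and
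\[
\Phi_S:=\sum_{T\in\mathcal{G}_S}\phi(T).
\]
\end{definition}

All leaves are labelled, so these trees have no non-trivial automorphisms. The factor $1/\mathrm{Aut}(T)$ written in \cite{Hock} therefore equals $1$.

\begin{lemma}\label{lem:cut}
The family $F=\Phi$ satisfies \eqref{eq:inv}.
\end{lemma}

\begin{proof}
Let the new $\circ$-vertex of $T\in\mathcal{G}_{\circ S}$ have valence $r$. Replace it by $r$ separate $\Box$-leaves, one on each of its edges. Then $T$ falls into $r$ trees. Each contains an element of $S$, since black vertices are not leaves. We obtain a partition $\pi\vdash S$ with $r$ blocks and a tree $T_P\in\mathcal{G}_{\Box P}$ for each block $P$. This is a bijection, whose inverse merges the new leaves. All other vertices keep their valences, so
\[
\phi(T)=\Big(-\frac{d}{dy}\Big)^{r-1}\bigg(-X'(y)\prod_{P\in\pi}\phi(T_P)\big|_{x=X(y)}\bigg).
\]
Summing over $T$ gives \eqref{eq:inv}.
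\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $E_a=1+\eps_a\delta_a$. Since $\eps_a^2=0$, the chain rule \eqref{eq:chain} says that
\[
E_a(f\circ g)=(E_af)\circ(E_ag).
\]
This remains true if $f$ and $g$ contain the other parameters $\eps_b$, by the Leibniz rule applied to the Taylor sum that defines $f\circ g$. Moreover $E_a$ fixes the identity function. Applying $\prod_{a\in S}E_a=\sum_{A\subseteq S}\eps^A\delta_A$ to $X\circ Y=\mathrm{id}$ therefore gives
\[
\Big(\sum_{A\subseteq S}\eps^A\delta_AX\Big)\circ\Big(\sum_{A\subseteq S}\eps^A\delta_AY\Big)=\mathrm{id}.
\]
By \eqref{eq:WS} and Lemma \ref{lem:lagrange}, the family $W$ satisfies \eqref{eq:inv}. So does $\Phi$, by Lemma \ref{lem:cut}.

In \eqref{eq:inv}, every set $\Box P$ has fewer $\circ$-labels than $\circ S$. By induction, a solution is determined by its members without $\circ$-labels. For these $W$ and $\Phi$ agree, because $\mathcal{G}_{n,0}$ consists of a single star, of weight $W_{n,0}$. Hence $W=\Phi$.
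\end{proof}

\subsection{Example}
A set with two elements has two partitions, so \eqref{eq:inv} gives
\[
W_{2,1}(x_1,x_2|y)=-X'W_{3,0}(x_1,x_2,X)+\frac{d}{dy}\Big(X'\,W_{2,0}(x_1,X)\,W_{2,0}(x_2,X)\Big),
\]
where $X=X(y)$. On the Airy curve $x=z^2$, $y=z$ we have $\omega_{3,0}=-\frac{dz_1dz_2dz_3}{2z_1^2z_2^2z_3^2}$, and thus
\[
4z_1z_2\,W_{2,1}=\frac{1}{2z^2z_1^2z_2^2}+\frac{d}{dz}\,\frac{1}{2z(z-z_1)^2(z-z_2)^2}.
\]
The poles of the two terms at the ramification point $z=0$ cancel. Lemma \ref{lem:swap} shows that such cancellations are equivalent to the loop equations.

\section{Removal of the Assumption}\label{sec:free}

We now drop Assumption \ref{ass} and prove Theorem \ref{thm:free}. Call a meromorphic 1-form \textit{normalised} if its residues and $\mathcal{A}$-periods vanish. Such a form is determined by its principal parts. Besides symmetry, we use one standard fact \cite{EO}: for $n\geq3$, the form $\omega_{n,0}$ is meromorphic on $\Sigma^n$, normalised in each variable, and holomorphic unless some variable is a zero of $dx$.

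Substituting $x_i=x(z_i)$ and $y_j=y(z_j)$ turns $\Phi_S$ into a meromorphic function on $\Sigma^S$. For fixed generic points $z_a$, $a\in S$, we get two meromorphic functions of one more point $z\in\Sigma$,
\[
\by=y+\sum_{\emptyset\neq A\subseteq S}\eps^A\Phi_{\Box A},\qquad
\bx=x+\sum_{\emptyset\neq A\subseteq S}\eps^A\Phi_{\circ A}.
\]
Locally $\by=\bY_S(x)$ and $\bx=\bX_S(y)$, where we take $F=\Phi$ in \eqref{eq:gen}. Lemmata \ref{lem:lagrange} and \ref{lem:cut} did not use the assumption, so $\bX_S$ and $\bY_S$ are mutually inverse.

\subsection{Loop Equations}
Near a zero $\alpha$ of $dx$ write $\bar f=f\circ\sigma$. We say that $f$ satisfies the \textit{loop equations} at $\alpha$ if $f+\bar f$ and $f\bar f$ are holomorphic there. At a zero of $dy$ the definition is the same, with the involution that preserves $y$. The following description of TR is well known \cite{BEO,BS}. We include the proof for completeness.

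\begin{lemma}\label{lem:tr}
Let $\eta_n$ be symmetric meromorphic forms on $\Sigma^n$ with $\eta_1=y\,dx$ and $\eta_2=B$. Suppose that for $n\geq3$ they are normalised and have poles only at the zeros of $dx$. Put $w_A(z)=\eta_{|A|+1}(z,z_A)/dx(z)$. Then the $\eta_n$ satisfy \eqref{eq:tr} if and only if $\sum_{A\subseteq S}\eps^Aw_A$ satisfies the loop equations for all $S$ and all $\alpha$.
\end{lemma}

\begin{proof}
For $A\neq\emptyset$ let $Q=\sum w_{A_1}\bar w_{A_2}$, summed over $A_1\uplus A_2=A$ with both parts non-empty, and let $h=w_A-Q/(y-\bar y)$. Since $\bar Q=Q$, the coefficients of $\eps^A$ in the two loop equations are
\[
w_A+\bar w_A=h+\bar h,\qquad \bar yw_A+y\bar w_A+Q=\bar yh+y\bar h .
\]
If both are holomorphic, then so is $(y-\bar y)h$, and $h$ has at most a simple pole. The converse holds because a $\sigma$-invariant function cannot have a simple pole. So the loop equations say that $w_A\,dx$ has the same principal part at $\alpha$ as $\rho=Q\,dx/(y-\bar y)$.

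For $|A|=1$ this is true, as $Q=0$. For $|A|\geq2$ it is equivalent to \eqref{eq:tr}. Indeed $\sigma^*\rho=-\rho$, so $\rho$ has no residue and the right side of \eqref{eq:tr} equals $\sum_\alpha\Res_{q\to\alpha}\rho(q)\int_\alpha^qB(z,\cdot)$. This is the normalised form with the principal parts of $\rho$.
\end{proof}

For a pair of inverse functions, the loop equations have a simple meaning.

\begin{lemma}\label{lem:swap}
At a zero of $dx$, the function $\by$ satisfies the loop equations if and only if $\bx$ is holomorphic. At a zero of $dy$, the function $\bx$ satisfies the loop equations if and only if $\by$ is holomorphic.
\end{lemma}

\begin{proof}
Use $y$ as the coordinate near a zero $\alpha$ of $dx$. Since $\bX_S\circ\bY_S=\mathrm{id}$ on a punctured neighbourhood, the substitution $y\mapsto y+(\by-y)$ turns the pair $(\bx,y)$ into the pair $(x,\by)$. By \eqref{eq:res}, for all $k,l\geq0$,
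\[
\Res_\alpha\,\bx^ky^l\,d\bx=\Res_\alpha\,x^k\by^l\,dx=\tfrac12\Res_\alpha\,x^k(\by^l+\bar\by^l)\,dx .
\]
The left side vanishes for all $k,l$ exactly when $\bx$ is holomorphic, because the residues with $k=0$ already determine the principal part of $d\bx$. On the right, $\by^l+\bar\by^l$ is a Laurent series in $x-x(\alpha)$. So the right side vanishes for all $k,l$ exactly when all these power sums are holomorphic, that is, when $\by+\bar\by$ and $\by\bar\by$ are holomorphic.

The second statement follows in the same way from $\bY_S\circ\bX_S=\mathrm{id}$.
\end{proof}

\subsection{Poles}

\begin{lemma}\label{lem:poles}
Let $j$ be a $\circ$-label of $S$.
\begin{itemize}
\item[(a)] As a form in $z_j$, the product $\Phi_S\,dy(z_j)$ is normalised. It has no pole along $z_j=p$ if $p$ is a zero of neither $dx$ nor $dy$.
\item[(b)] $\Phi_S$ has no pole along $z_j=\alpha$ if $\alpha$ is a zero of $dx$.
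\item[(c)] $\Phi_S$ has no pole along $z_j=z_k$ if $k$ is another $\circ$-label and $|S|\geq3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As a form in $z_j$, the product $\phi(T)\,dy(z_j)$ is a linear combination of terms
\[
\Big(d\,\frac1{dy}\Big)^{r-1}\frac{\theta_1\cdots\theta_r}{(dx)^{r-1}},\qquad r=r_j(T).
\]
Here each $\theta_i$ is some $\omega_{n,0}$ with $n\geq2$, possibly differentiated in its other variables. Such a term is exact for $r\geq2$ and equals $\theta_1$ for $r=1$, so it is normalised. In a local coordinate at $p$, the $\theta_i$ and the functions $1/x'$ and $1/y'$ are holomorphic, even if $p$ is a pole of $x$ or $y$. Hence so is the term.

For (b) and (c) we use induction on the number of $\circ$-labels. Suppose that $S$ has a $\circ$-label not named in the statement, and expand $\Phi_S$ by \eqref{eq:inv} at that label. Each factor $\Phi_{\Box P}$ has fewer $\circ$-labels, and it has at least three labels if it contains both $j$ and $k$. So no factor has the pole in question, and neither has $\Phi_S$. Two initial cases remain. In both, $N$ denotes a non-empty set of $\Box$-labels.

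(b) Let $S=\circ N$. The function $\by$ of the label set $N$ is built from the correlators $\omega_{n,0}$. It satisfies the loop equations by Lemma \ref{lem:tr}. By Lemma \ref{lem:swap}, the function $\bx$ is holomorphic at $\alpha$, and $\Phi_{\circ N}$ is one of its coefficients.

(c) Let $S={\circ}{\circ}N$. For types $s,t\in\{\Box,\circ\}$ put $\bPhi_{st}=\sum_{A\subseteq N}\eps^A\Phi_{stA}$, and write $\bX=\bX_N$, $\bY=\bY_N$. Adding to $N$ a label of type $t$ with parameter $\eps$ gives the mutually inverse functions $\bX+\eps\bPhi_{\circ t}$ and $\bY+\eps\bPhi_{\Box t}$. Hence $\bPhi_{\circ t}(y,\cdot)=-\bX'(y)\,\bPhi_{\Box t}(\bX(y),\cdot)$. Using this once in each variable, we find
\[
\bPhi_{\circ\circ}(y_1,y_2)=\bX'(y_1)\,\bX'(y_2)\,\bPhi_{\Box\Box}\big(\bX(y_1),\bX(y_2)\big).
\]
Near a generic point of the diagonal, $\bPhi_{\Box\Box}(x_1,x_2)-(x_1-x_2)^{-2}$ is holomorphic. Up to holomorphic terms, $\bPhi_{\circ\circ}$ is therefore
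\[
\frac{\bX'(y_1)\,\bX'(y_2)}{(\bX(y_1)-\bX(y_2))^2}
=\frac1{(y_1-y_2)^2}+\frac{\partial^2}{\partial y_1\partial y_2}\log\frac{\bX(y_1)-\bX(y_2)}{y_1-y_2}.
\]
The logarithm is holomorphic because $X'\neq0$. The remaining term contains no $\eps_a$, so the coefficient $\Phi_{\circ\circ N}$ of $\eps^N$ has no pole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
For a set $S$ of $m\geq2$ labels of type $\circ$, put $\eta_m=\Phi_S\,dy_1\cdots dy_m$, and let $\eta_1=x\,dy$. These forms are symmetric, and $\eta_2=B$. By construction, their poles lie on the diagonals and on divisors $z_j=p$. By Lemma \ref{lem:poles}, for $m\geq3$ they are normalised and have poles only at the zeros $\beta$ of $dy$.

A $\Box$-vertex is a leaf. So $z$ enters each term of $\Phi_{\Box A}$ only through one factor $\omega_{n,0}(z,\dots)/dx(z)$, possibly differentiated in its other variables. This factor is holomorphic at $z=\beta$, and hence so is $\by$. By Lemma \ref{lem:swap}, the function $\bx$ satisfies the loop equations at $\beta$. Lemma \ref{lem:tr} for the spectral curve $(\Sigma,y,x,B)$ now gives $\eta_m=\omega_{0,m}$.
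\end{proof}

\section{Relation to other Results}\label{sec:other}

The trees, the intermediate correlators of Section \ref{sec:loop} and Theorem \ref{thm:main} are taken from \cite{Hock}. So is the starting point of our proof: Hock obtains $W_{1,1}$ by applying one insertion to $Y(X(y))=y$. He then computes $W_{n,1}$ by a separate induction, works out the action of each operator on each kind of vertex, and matches the results with two bijections that build $\mathcal{G}_{n+1,m}$ and $\mathcal{G}_{n,m+1}$ from $\mathcal{G}_{n,m}$. Applying all insertions to the inversion identity makes these steps unnecessary.

Up to sign conventions, \eqref{eq:inv} is the planar case of the recursion by which the mixed differentials are \emph{defined} in \cite{ABDKS}. It is shown there that this recursion produces the sum over graphs. The plan of Section \ref{sec:free}, namely to control the poles and to transfer the loop equations, also comes from that paper. For TR correlators, the criterion of Lemma \ref{lem:swap} is the planar case of the reformulation of TR in \cite[Sec.~2]{ABDKS2}. The proof in \cite{ABDKS} rests on identities for vertex operators on Fock space, whereas ours needs only the change of variables \eqref{eq:res}. The description of loop equations by residues on a deformed disc goes back to Kontsevich and Soibelman \cite[Sec.~6.3]{KS}.

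Lagrange inversion has been used in this subject before, as a step in the resummation of series \cite{BDKS,Hock2,Lionni}. What we have not found in the literature is the reading of the whole planar relation as $\bX_S\circ\bY_S=\mathrm{id}$, and the proofs that follow from it. Our argument is limited to planar correlators. For $g>0$ we refer to \cite{ABDKS,Hock2}.

\end{document}
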